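\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{\scshape Universal Conductance in the Topological Kondo Model}
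\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the bosonized model of a Majorana island coupled to $M\ge3$ leads. For noninteracting or attractive leads and arbitrary positive tunnel amplitudes, we prove that the Kubo conductance converges at low frequency to the universal value predicted by B\'eri and Cooper, B\'eri, and Altland and Egger. The convergence has a power-law rate, uniformly in the temperature. For three noninteracting leads we also show that, at the lowest Matsubara frequency, it is no faster than $T^{2/3}$. The proof reduces the problem to a bound on the magnetization of a one-dimensional long-range Ising chain.
\end{abstract}

\section{Introduction and Result}\label{sec:intro}

A floating superconducting island with Majorana zero modes has a degenerate ground state, which acts on attached leads like an impurity spin. B\'eri and Cooper \cite{BC} predicted that this produces a Kondo effect as soon as there are $M\ge3$ leads. However weak and unequal the tunnel amplitudes are, the conductance between any two noninteracting leads should approach $2e^2/(Mh)$ at low energy, and for $M=3$ the approach should follow the non-Fermi-liquid law $T^{2/3}$. The prediction is known as the topological Kondo effect. It was extended to Luttinger liquid leads by B\'eri \cite{Beri} and by Altland and Egger \cite{AE}, who reduced the problem to a multi-component boundary sine-Gordon model.

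The evidence consists of renormalization group expansions at weak and at strong coupling, conformal field theory, and exact solutions for special couplings \cite{ABET,Beri17}. For noninteracting leads the tunneling is marginal. What has to be shown is that the logarithmic growth seen at second order continues all the way to strong coupling, and does not stop at an intermediate fixed point. To our knowledge this has not been proved for any value of the tunnel amplitudes. In this paper we prove it for all of them.

We now define the model. Fix $M\ge3$, a Luttinger parameter $g>0$ and a charging energy $E_c>0$. Noninteracting leads have $g=1$. Fix also an ultraviolet cutoff, that is, an even continuous function $\varrho:\R\to(0,1]$ with $\varrho(\omega)=1-O(|\omega|)$ at $0$ and $\varrho(\omega)=O(1/|\omega|)$ at infinity. Examples are $e^{-|\omega|}$ and $(1+|\omega|)^{-1}$. For an inverse temperature $\beta=1/T$ let $\T_\beta=\R/\beta\Z$ and $\Omega_\beta=\frac{2\pi}{\beta}(\Z\setminus\{0\})$, and write $\hat f(\omega)=\int_{\T_\beta}e^{i\omega\tau}f(\tau)d\tau$. With $\one=(1,\dots,1)^{\mathsf T}\in\R^M$, set
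\begin{equation}\label{eq:cov}
\sC(\omega)=\frac{\pi\varrho(\omega)}{g|\omega|}\,I+\frac{2E_c}{\omega^2}\,\one\one^{\mathsf T}.
\end{equation}
Let $\xi:\T_\beta\to\R^M$ be the continuous stationary centered Gaussian process with $\hat\xi(0)=0$ and $\EE[\hat\xi(\omega)\hat\xi(\omega)^*]=\beta\,\sC(\omega)$ for $\omega\in\Omega_\beta$. Let $\theta$ be independent of $\xi$ and uniform on $[0,2\pi)^M$, and put $\Phi=\theta+\xi$. Tunneling is described by
\[
V(\phi)=\sum_{j}t_j\cos\phi_j+\sum_{j<k}\lambda_{jk}\cos(\phi_j-\phi_k),\qquad t_j\ge0,\quad\lambda_{jk}=\lambda_{kj}\ge0.
\]
For a source $a:\T_\beta\to\R^M$ the partition function is
\[
\cZ_\beta[a]=\EE\Big[\exp\int_{\T_\beta}V(\Phi(\tau)+a(\tau))\,d\tau\Big],
\]
and $\langle\cdot\rangle$ denotes the expectation in the corresponding Gibbs measure at $a=0$. The Kubo conductance at a Matsubara frequency $0<\omega\in\Omega_\beta$, in units of $e^2/h$, is the symmetric matrix $G_\beta(\omega)$ given by
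\begin{equation}\label{eq:kubo}
u\cdot G_\beta(\omega)u=-\frac{4\pi}{\beta\omega}\,\frac{d^2}{ds^2}\ln\cZ_\beta\big[s\,u\cos(\omega\,\cdot)\big]\Big|_{s=0},\qquad u\in\R^M.
\end{equation}
Its predicted low-frequency limit is
\[
G^*_{jk}=2g\Big(\delta_{jk}-\frac1M\Big).
\]

\begin{theorem}\label{thm:main}
Let $M\ge3$ and $g\ge1$, and assume $\lambda_{jk}+t_jt_k>0$ for all $j\ne k$. Then there are $\kappa>0$ and $C<\infty$ such that for all $\beta\ge2\pi$
\[
\|G_\beta(\omega)-G^*\|\le C\omega^\kappa\qquad\text{for all }\omega\in\Omega_\beta\cap(0,1].
\]
Moreover, the phase differences are localized: $\langle(\xi_j(\tau)-\xi_k(\tau))^2\rangle\le C$ for all $j$, $k$ and $\tau$.
\end{theorem}

A Fermi liquid would have corrections of order $\omega$ at imaginary frequency. Our second result excludes this for three noninteracting leads, with the exponent predicted in \cite{BC}.

\begin{theorem}\label{thm:nfl}
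In the setting of Theorem \ref{thm:main} let $M=3$ and $g=1$. Then there is $c>0$ such that for all sufficiently small $T$
\[
\tr\big(G^*-G_{1/T}(2\pi T)\big)\ge c\,T^{2/3}.
\]
\end{theorem}

\begin{remark}
Since the bound in Theorem \ref{thm:main} is uniform in $\beta$, it covers both the limit $\beta\to\infty$ followed by $\omega\to0$ and the limit $T\to0$ along $\omega=2\pi T$.
\end{remark}

\begin{remark}
The hypotheses are expected to be sharp. For $M=2$ and $g=1$ the model describes a single barrier between free leads, whose conductance depends on the barrier \cite{KF}. For $g<1$ and small amplitudes the leads should decouple \cite{Beri,AE}.
\end{remark}

\begin{remark}
Our exponent $\kappa$ is small and depends on the couplings, so we do not obtain the upper bound matching Theorem \ref{thm:nfl}. We do not treat $g<1$ or real frequencies. The theorems concern the bosonized model, and we do not derive it from a lattice Hamiltonian.
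\end{remark}

Section \ref{sec:island} relates the model to the Majorana island and explains the strategy. Section \ref{sec:ising} contains the main estimate, a correlation bound for an Ising chain. In Section \ref{sec:gas} we deduce from it that a certain lattice Coulomb gas screens perfectly, and in Section \ref{sec:comparison} we compare this gas with the continuous model. The theorems are proved in Section \ref{sec:proof}. Throughout, $c$ and $C$ are positive constants which may change from line to line. They may depend on the parameters of the model, but not on the size of the system or on the frequency.

\section{The Majorana Island and the Ising Chain}\label{sec:island}

This section provides background only, and the proofs do not rely on it.

Let $\gamma_j$ be the Majorana mode facing lead $j$, and let $\psi_j$ annihilate an electron at the end of that lead. When the charging energy is large, the coupling has the form $\sum_{j\ne k}\lambda_{jk}\gamma_j\gamma_k\psi_k^*\psi_j$ with $\lambda_{jk}>0$ \cite{BC}. Bosonization writes $\psi_j$ as a Klein factor times $e^{i\Phi_j}$. The products of the $\gamma_j$ with their Klein factors are conserved and drop out \cite{Beri,AE}. After the bulk of the leads has been integrated out, one obtains our model with $t_j=0$; see \cite[Eq.~(9)]{AE}. In this case the second term in \eqref{eq:cov} has no effect on $\cZ_\beta$. Our model with $\lambda_{jk}=0$ and $t_j>0$ is the action \cite[Eq.~(7)]{AE}, which describes an island of arbitrary charging energy. As in \cite{AE}, potential scattering is omitted. A voltage on lead $j$ enters as a time-dependent shift of $\Phi_j$, and this leads to \eqref{eq:kubo}.

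For $t_j=0$ the model also describes a quantum particle with Ohmic friction in a potential whose minima form a hypertriangular lattice \cite{YK,AOS}. Theorem \ref{thm:main} says that this particle is localized by an arbitrarily weak potential, even at the marginal friction.

To see where an Ising chain comes from, keep only the tunneling between lead $3$ and leads $1$ and $2$. Every tunneling event changes the parity of the charge in lead $3$. This parity, as a function of imaginary time, is our Ising spin, and it plays the role of the qubit $i\gamma_1\gamma_2$. At $g=1$ the sum over the choice between leads $1$ and $2$ can be done exactly. It produces a ferromagnetic inverse-square interaction between the spins, as in the treatment of the ordinary Kondo problem by Anderson and Yuval \cite{AY}. What remains is a Coulomb gas of scaling dimension $3/4$ sitting on the spin flips. This splitting is known in field-theoretic form from Fabrizio and Gogolin \cite{FG}; see also \cite{AOS}.

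We add two observations. First, the conductance between leads $1$ and $2$ is an explicit functional of the spins, which takes its maximal value when the magnetization vanishes. Second, a spin flip has dimension $3/4+1/4=1$ only in a fully polarized background. At any positive tunnel amplitude the background is not fully polarized. Entropy then beats energy by a power of the length scale, and the magnetization decays.

\section{A Correlation Bound for an Ising Chain}\label{sec:ising}

Let $L\ge6$ and $\Z_L=\Z/L\Z$, and write $|x|$ for the distance from $x\in\Z_L$ to $0$. Put
\[
d(x)=\frac{|\sin(\pi x/L)|}{\sin(\pi/L)},\qquad\text{so that}\quad\tfrac2\pi|x|\le d(x)\le|x|.
\]
Let $K(x)=-\ln d(x)$ for $x\ne0$, and $K(0)=0$. For a set $X\subset\Z_L$ of even size and $p\in\{\pm1\}^X$ define
\[
W_\alpha(p)=\prod_{\{x,x'\}\subset X}d(x-x')^{\alpha p_xp_{x'}},\qquad Z_\alpha(X)=\sum_{p:\ \sum_xp_x=0}W_\alpha(p),
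\]
where the product is over pairs of distinct points and $Z_\alpha(\emptyset)=1$.

For $\sigma\in\{\pm1\}^{\Z_L}$ we regard $\sigma_u$ as a spin on the bond between the sites $u$ and $u+1$. Let $s_x=(\sigma_x-\sigma_{x-1})/2$, and let $X=\{x:s_x\ne0\}$ be the set of \emph{kinks}. Given $y>0$, our chain is the probability measure
\begin{equation}\label{eq:chain}
\PP(\sigma)\propto(\sqrt2\,y)^{|X|}\,W_{1/2}(s|_X)\,Z_{3/2}(X).
\end{equation}
It is translation invariant. For a set $I$ of spins let $m(I)=|I|^{-1}\sum_{u\in I}\sigma_u$.

\begin{proposition}\label{prop:ising}
For every $y>0$ there are $c,C>0$ such that for all $L\ge6$ and all intervals $I$ of at most $L/2$ spins
\[
\EE[m(I)^2]\le C|I|^{-c}.
\]
\end{proposition}

\begin{remark}
A small $y$ corresponds to a large nearest-neighbor coupling, so the bound holds however strong that coupling is. For inverse-square pair interactions, absence of order irrespective of the short-range couplings was predicted by Thouless \cite{Thouless} and proved in \cite{AN,ACCN} by percolation methods. The many-body factor $Z_{3/2}(X)$ has no random cluster representation that we know of. We use instead an entropy-energy argument in the tradition of \cite{Thouless,SS}, combined with a multiscale count which gives the rate.
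\end{remark}

We begin with the cost of creating two kinks. For sites $a\ne a'$ let $A=\{a,a+1,\dots,a'-1\}$, and let $\sigma^{aa'}$ be $\sigma$ with the spins in $A$ reversed. Set
\[
\cE_{aa'}(\sigma)=\frac12\sum_{u\in A,\ v\notin A}\frac{1[\sigma_u\ne\sigma_v]}{|u-v|^2}.
\]

\begin{lemma}\label{lem:flip}
If $a,a'\notin X$, then $\PP(\sigma^{aa'})\ge4y^2\,d(a-a')^{-2}\,e^{\cE_{aa'}(\sigma)}\,\PP(\sigma)$.
\end{lemma}

\begin{proof}
The kinks of $\sigma^{aa'}$ are $X\cup\{a,a'\}$. A neutral $p$ on $X$ can be extended by $(p_a,p_{a'})=(1,-1)$ or $(-1,1)$. This multiplies $W_{3/2}(p)$ by $d(a-a')^{-3/2}r$ and $d(a-a')^{-3/2}r^{-1}$ respectively, for some $r>0$. Hence
\[
Z_{3/2}(X\cup\{a,a'\})\ge2\,d(a-a')^{-3/2}Z_{3/2}(X).
\]
Next let $J(x)=K(x+1)+K(x-1)-2K(x)$. Summation by parts and $\sum_xJ(x)=0$ give
\[
\ln W_{1/2}(s|_X)=-\frac14\sum_{x,x'}K(x-x')s_xs_{x'}=-\frac14\sum_{\{u,v\}}J(u-v)\,1[\sigma_u\ne\sigma_v].
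\]
Reversing $A$ therefore changes $\ln W_{1/2}$ by
\[
-\frac14\sum_{u\in A,\,v\notin A}J(u-v)+\frac12\sum_{u\in A,\,v\notin A}J(u-v)\,1[\sigma_u\ne\sigma_v].
\]
Taking $\sigma$ constant shows that the first term equals $-\frac12\ln d(a-a')$. Neighboring spins do not contribute to the second term, because $a$ and $a'$ are not kinks. For $|x|\ge2$ we have $d(x+1)d(x-1)=d(x)^2-1$, and so $J(x)=-\ln(1-d(x)^{-2})\ge|x|^{-2}$. Thus the second term is at least $\cE_{aa'}(\sigma)$. The fugacity contributes the remaining factor $2y^2$.
\end{proof}

The factor $d(a-a')^{-2}$ exactly balances the number of choices of $a$ and $a'$. The next lemma shows that $\cE_{aa'}$ tips this balance.

\begin{lemma}\label{lem:gain}
There are $\delta\in(0,1]$ and $C_1,c,C>0$, depending only on $y$, with the following property. If $A$ and its complement both contain at least $\ell$ spins, then
\[
\PP\big(\cE_{aa'}<\delta\ln\ell-C_1\big)\le Ce^{-c\sqrt\ell}.
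\]
\end{lemma}

\begin{proof}
Let $p_0=4y^2/(1+4y^2)$ and consider three consecutive spins. If they are equal, Lemma \ref{lem:flip} applies to the reversal of the middle one. So, conditionally on all spins except the middle one, the triple is nonconstant with probability at least $p_0$. Among $r$ disjoint triples, the number of nonconstant ones therefore dominates a binomial variable with parameters $r$ and $p_0$. By the Chernoff bound, an interval of $3r$ spins contains each sign at least $p_0r/2$ times, except with probability $e^{-p_0r/8}$.

For integers $j$ with $\sqrt\ell\le4^j\le\ell/4$ let
\[
U_j=\{a-4^{j+1},\dots,a-4^j-1\}\subset A^c,\qquad U_j'=\{a+4^j,\dots,a+4^{j+1}-1\}\subset A.
\]
Except with probability $Ce^{-c\sqrt\ell}$, every $U_j$ contains each sign at least $p_04^j/2$ times. Then $U_j'\times U_j$ contains at least $\frac32p_016^j$ pairs of unequal spins, each at distance at most $8\cdot4^j$. Each $j$ thus contributes at least $3p_0/256$ to $\cE_{aa'}$. There are at least $\frac12\log_4\ell-2$ values of $j$.
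\end{proof}

To profit from the many choices of $a$ and $a'$, we must be able to recover them from $\sigma^{aa'}$. We show that this is possible wherever the magnetization is not small. Fix an integer $b\ge2$ with
\begin{equation}\label{eq:b}
64\le b^{\delta/4}.
\end{equation}
Let $I$ be an interval of $\ell=2b^h$ spins. Divide it into $b$ equal blocks, and repeat until the blocks, now called leaves, consist of two spins. We label the leaf $\{a-1,a\}$ by its middle site $a$. Each of the $b^h$ leaves has $h$ ancestors. Call a block other than a leaf \emph{coherent} if the magnetizations of its $b$ children are all positive or all negative. Let $N_a$ be the number of incoherent ancestors of $a$. Call $a$ \emph{clear} if $a\notin X$ and $N_a\le\delta h/8$. These notions depend only on $\sigma|_I$, and they do not change if all of $I$ is reversed.

\begin{lemma}\label{lem:tree}
Let $\vartheta=b/(b+1)$.
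\begin{enumerate}[(i)]
\item For every $\sigma$ we have $m(I)^2\le\vartheta^{\delta h/8}+b^{-h}\,\#\{a:a\text{ is clear}\}$.
\item Fix a configuration $\sigma'$ on $I$. There are at most $\ell^{\delta/4}$ leaves $a$ such that $a$ is clear for the configuration obtained from $\sigma'$ by reversing the spins $u\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a block $B$ with children $B_1,\dots,B_b$ we have
\[
\frac1b\sum_im(B_i)^2=m(B)^2+\frac1b\sum_i\big(m(B_i)-m(B)\big)^2.
\]
If $B$ is incoherent, some child satisfies $m(B_i)m(B)\le0$, and the right side is at least $(1+1/b)m(B)^2$. For the leaf $a$, the squared magnetization is $1[a\notin X]$. By induction,
\[
m(I)^2\le b^{-h}\sum_a1[a\notin X]\,\vartheta^{N_a},
\]
and (i) follows.

(ii) First choose the levels at which the ancestor of $a$ is incoherent. There are at most $2^h$ choices. Then locate $a$ from the top down. At an incoherent level there are at most $b$ choices for the index $i$ of the child containing $a$. At a coherent level, the magnetizations of $\sigma'$ have one strict sign on all children to the left of $i$, and the opposite strict sign on all children to the right. For each choice of the left sign, two admissible values of $i$ differ by at most one. So there are at most four choices of $i$. The total is at most $8^hb^{\delta h/8}$, which is at most $b^{\delta h/4}\le\ell^{\delta/4}$ by \eqref{eq:b}.
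\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ising}}]
We may assume that $|I|$ is large. Let $\ell=2b^h$ with $h$ maximal subject to $\ell^{1+\delta/8}\le|I|$, and let $R=\lfloor|I|/\ell\rfloor$. Then $\frac12\ell^{\delta/8}\le R\le C\ell^{\delta/8}$. Choose consecutive intervals $I_1,\dots,I_R\subset I$ of $\ell$ spins each, and fix $k,k'$ with $k'\ge k+2$.

Let $a$ be a leaf of $I_k$ and $a'$ a leaf of $I_{k'}$. Then $d(a-a')\le R\ell$, and Lemma \ref{lem:gain} applies. Call $(a,a')$ \emph{good} for $\sigma$ if both sites are clear and $\cE_{aa'}(\sigma)\ge\delta\ln\ell-C_1$. By Lemma \ref{lem:flip},
\[
\EE[\#\{\text{good pairs}\}]\le CR^2\ell^{2-\delta}\sum_\sigma\ \sum_{(a,a')\text{ good for }\sigma}\PP(\sigma^{aa'}).
\]
Given $\sigma'=\sigma^{aa'}$, the restriction of $\sigma$ to $I_k$ is determined by $a$, and its restriction to $I_{k'}$ by $a'$. By Lemma \ref{lem:tree}(ii), each $\sigma'$ occurs at most $\ell^{\delta/2}$ times in the double sum. Hence $\EE[\#\{\text{good pairs}\}]\le C\ell^{2-\delta/4}$. Together with Lemma \ref{lem:tree}(i), Lemma \ref{lem:gain} and $b^{2h}=\ell^2/4$, this gives
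\[
\EE\big[m(I_k)^2m(I_{k'})^2\big]\le2\vartheta^{\delta h/8}+C\ell^{-\delta/4}+Ce^{-c\sqrt\ell}\le C\ell^{-c}.
\]
Finally, $m(I)$ differs from $R^{-1}\sum_km(I_k)$ by at most $2/R$. We expand the square of this average, bound the at most $3R$ terms with $|k-k'|\le1$ by one, and use the Cauchy--Schwarz inequality for the others. The result is $\EE[m(I)^2]\le C/R+C\ell^{-c}\le C|I|^{-c}$.
\end{proof}

\section{Screening in a Lattice Coulomb Gas}\label{sec:gas}

Let $e_1,\dots,e_M$ be the standard basis of $\R^M$ and $\cQ=\{\pm(e_1-e_3),\pm(e_2-e_3)\}$. We consider configurations $q:\Z_L\to\cQ\cup\{0\}$ with $\sum_xq_x=0$. Writing $X$ for the support of $q$, we give $q$ a probability proportional to
\begin{equation}\label{eq:gas}
y^{|X|}\prod_{\{x,x'\}\subset X}d(x-x')^{q_x\cdot q_{x'}}.
\end{equation}
Put $z_x=e^{2\pi ix/L}$, $\epsilon_x=q_x\cdot(e_1-e_2)$ and $\hat\epsilon(n)=\sum_x\epsilon_xz_x^n$.

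\begin{proposition}\label{prop:gas}
For every $y>0$ there are $c,C>0$ such that for all $L\ge6$ and $n\ge1$
\[
\EE|\hat\epsilon(n)|^2\ge4n\big(1-C(n/L)^c\big).
\]
\end{proposition}

Let $p_x=-q_x\cdot e_3$. The map $q_x\mapsto(p_x,\epsilon_x)$ is a bijection from $\cQ$ to $\{\pm1\}^2$, and
\[
q_x\cdot q_{x'}=\tfrac32p_xp_{x'}+\tfrac12\epsilon_x\epsilon_{x'}.
\]
Neutrality of $q$ means that $p$ and $\epsilon$ are both neutral. Thus $X$ has weight $y^{|X|}Z_{3/2}(X)Z_{1/2}(X)$, and given $X$ the signs $\epsilon$ have the law $W_{1/2}(\epsilon)/Z_{1/2}(X)$.

This conditional law can be analyzed exactly. Let $\sigma$ be one of the two spin configurations with kink set $X$. View it as the function on the unit circle which equals $\sigma_u$ on the arc from $z_u$ to $z_{u+1}$, and let $\hat\sigma_k$ be its Fourier coefficients. For $|z|<1$ define
\[
H(z)=\int\frac{\zeta+z}{\zeta-z}\,\sigma(\zeta)\frac{|d\zeta|}{2\pi}=\hat\sigma_0+2\sum_{k\ge1}\hat\sigma_kz^k,\qquad F(z)=e^{i\pi H(z)/2}.
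\]
If $X\ne\emptyset$, then $|\re H|<1$, and hence $\re F>0$. Let $S$ be the nilpotent shift on $\mathbb C^n$. Writing $\re A=(A+A^*)/2$ for matrices, set
\[
T_\pm=\re\big(F(S)^{\pm1}\big).
\]

\begin{lemma}\label{lem:exact}
Let $X\ne\emptyset$. Then $T_\pm\ge0$, and
\begin{enumerate}[(i)]
\item $Z_{1/2}(X)=2^{|X|/2}\,W_{1/2}(s|_X)$,
\item $\EE\big[|\hat\epsilon(n)|^2\,\big|\,X\big]=4\tr(T_+T_-)$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (i) is Gunson's identity \cite{Gunson}; see also \cite[Lemma 4.1]{FR}. The unitary Cauchy matrix in the proof below is familiar from the theory of Clark measures \cite{Clark}. For $n=1$, part (ii) reads $\EE[|\hat\epsilon(1)|^2\mid X]=4\cos^2(\pi\hat\sigma_0/2)$, which displays the role of the magnetization $\hat\sigma_0$.
\end{remark}

\begin{proof}
Let $X_\pm=\{x:s_x=\pm1\}$. Integration over the arcs gives
\[
F(z)=\omega_0\prod_{x\in X}(z-z_x)^{-s_x}\qquad\text{with }|\omega_0|=1.
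\]
The function $F^{\pm1}$ has simple poles at the points $z_x$ with $x\in X_\pm$. Its residues there have modulus $r_x=\prod_{x'\in X\setminus\{x\}}|z_x-z_{x'}|^{-s_xs_{x'}}$. Its real part is positive in the disc and vanishes on the rest of the circle. By the Herglotz representation, there are real constants $c_\pm$ with
\begin{equation}\label{eq:herglotz}
F(z)^{\pm1}=ic_\pm+\frac12\sum_{x\in X_\pm}r_x\frac{z_x+z}{z_x-z}.
\end{equation}
Since $\re\big((z_x+S)(z_x-S)^{-1}\big)=v_xv_x^*$ with $v_x=(\bar z_x^{\,j})_{0\le j<n}$, we obtain
\begin{equation}\label{eq:toeplitz}
T_\pm=\frac12\sum_{x\in X_\pm}r_x\,v_xv_x^*\ge0.
\end{equation}

Define the square matrix $U_{xx'}=\sqrt{r_xr_{x'}}/(z_x-z_{x'})$ for $x\in X_+$ and $x'\in X_-$. From \eqref{eq:herglotz},
\[
\frac{F(z)+\overline{F(w)}}{1-z\bar w}=\sum_{x\in X_+}\frac{r_x}{(z_x-z)\overline{(z_x-w)}}.
\]
Take $w=z_{x'}$ with $x'\in X_-$, which is a zero of $F$. If $z$ is a different zero, the sum vanishes. As $z\to w$, it tends to $|F'(w)|=1/r_{x'}$. Hence $U$ is unitary.

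Every neutral $\epsilon$ is obtained from $s|_X$ by reversing the signs on a set $Y=Y_+\cup Y_-$, where $Y_\pm\subset X_\pm$ and $|Y_+|=|Y_-|$. By the Cauchy determinant formula,
\[
\frac{W_{1/2}(\epsilon)}{W_{1/2}(s|_X)}=\prod_{x\in Y,\ x'\in X\setminus Y}|z_x-z_{x'}|^{-s_xs_{x'}}
=\prod_{x\in Y}r_x\prod_{\{x,x'\}\subset Y}|z_x-z_{x'}|^{2s_xs_{x'}}=|\det U_{Y_+,Y_-}|^2.
\]
For $f:X\to\R$ let $A=\operatorname{diag}(f|_{X_+})$ and $A'=U\operatorname{diag}(f|_{X_-})U^*$. The Cauchy--Binet formula gives
\[
\sum_\epsilon\frac{W_{1/2}(\epsilon)}{W_{1/2}(s|_X)}\,e^{\sum_x\epsilon_xf_x}=e^{\tr A-\tr A'}\det\big(I+e^{-2A}e^{2A'}\big)=\det\big(e^Ae^{-A'}+e^{-A}e^{A'}\big).
\]
Setting $f=0$ proves (i). The terms of second order in $f$ give
\[
\EE\Big[\Big(\sum_x\epsilon_xf_x\Big)^2\,\Big|\,X\Big]=\tr(A-A')^2=\sum_{x\in X_+,\,x'\in X_-}|U_{xx'}|^2(f_x-f_{x'})^2.
\]
Apply this to the real and imaginary parts of $z_x^n$. Since $|z_x^n-z_{x'}^n|=|z_x-z_{x'}|\,|v_x^*v_{x'}|$, part (ii) follows from \eqref{eq:toeplitz}.
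\end{proof}

By part (i), the law of $X$ in the gas is the law of the kink set of the chain \eqref{eq:chain}. It remains to bound the trace by the low Fourier modes of $\sigma$. Put
\[
\eta_n(\sigma)=\Big(\int|H(e^{-1/n}\zeta)|^2\frac{|d\zeta|}{2\pi}\Big)^{1/2},\qquad\text{so that}\quad\eta_n(\sigma)^2\le4\sum_{k\ge0}e^{-2k/n}|\hat\sigma_k|^2.
\]

\begin{lemma}\label{lem:trace}
If $X\ne\emptyset$, then $\tr(T_+T_-)\ge n\big(1-4e\,\eta_n(\sigma)\big)$.
\end{lemma}

\begin{proof}
Let $B(z)=(F(z)-1)/(F(z)+1)=i\tan(\pi H(z)/4)=\sum_kB_kz^k$. The function $\tan(\pi w/4)$ has modulus less than one on the strip $|\re w|<1$. Using the Schwarz lemma where $|H|<1$, we get $|B|\le|H|$ everywhere in the disc. So the matrix $\mathbf B=B(S)$ has Hilbert--Schmidt norm
\[
\|\mathbf B\|_2^2\le n\sum_{k<n}|B_k|^2\le ne^2\eta_n(\sigma)^2.
\]
The matrices $I\mp\mathbf B$ are invertible because $|B_0|<1$, and $F(S)^{\pm1}=(I\pm\mathbf B)(I\mp\mathbf B)^{-1}$. For $v=(I\mp\mathbf B)u$ this gives
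\[
v^*T_\pm v=\|u\|^2-\|\mathbf Bu\|^2.
\]
In particular, the singular values $\mu_1\ge\dots\ge\mu_n$ of $\mathbf B$ are at most one. We have $\|\mathbf Bu\|\le\mu_j\|u\|$ on a subspace of dimension $n-j+1$. By the min-max principle, the $j$-th smallest eigenvalue of $T_\pm$ is at least $(1-\mu_j)/(1+\mu_j)\ge1-2\mu_j$.

Let $D_\pm$ be the positive part of $I-T_\pm$. Then $T_\pm\ge I-D_\pm\ge0$ and $\tr D_\pm\le2\sum_j\mu_j$. Therefore
\[
\tr(T_+T_-)\ge\tr\big((I-D_+)(I-D_-)\big)\ge n-4\sum_j\mu_j\ge n-4\sqrt n\,\|\mathbf B\|_2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:gas}}]
Let $1\le n\le L/2$, and let $I$ be an interval of $\lfloor L/2n\rfloor$ spins. Averaging over arcs of angle $2\pi|I|/L$ multiplies $\hat\sigma_k$ by a factor which is at least $2/\pi$ for $|k|\le n$. Each such average is a convex combination of the magnetizations of two translates of $I$. By Parseval's identity and Proposition \ref{prop:ising},
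\[
\EE\sum_{|k|\le n}|\hat\sigma_k|^2\le\frac{\pi^2}4\,\EE[m(I)^2]\le C(n/L)^c.
\]
For $n>L/2$ the resulting bound is trivial. Applying it with $jn$ in place of $n$, we find for all $n\ge1$
\[
\EE[\eta_n(\sigma)^2]\le C\sum_{j\ge1}e^{-2j}(jn/L)^c\le C(n/L)^c.
\]
Lemmas \ref{lem:exact} and \ref{lem:trace} give $\EE[|\hat\epsilon(n)|^2\mid X]\ge4n(1-4e\,\eta_n(\sigma))$. This also holds for $X=\emptyset$, since then $\eta_n(\sigma)=1$. Taking expectations completes the proof.
\end{proof}

\section{Comparison with the Continuous Model}\label{sec:comparison}

We return to the model of Section \ref{sec:intro}, under the hypotheses of Theorem \ref{thm:main}. For $\omega\in\Omega_\beta$ define
\[
\Gamma(\omega)=\frac1\beta\big\langle\hat\Phi(\omega)\hat\Phi(\omega)^*\big\rangle,\qquad\Gamma^{jk}(\omega)=(e_j-e_k)\cdot\Gamma(\omega)(e_j-e_k).
\]
By time reflection symmetry, $\Gamma(\omega)$ is real, symmetric and even in $\omega$.

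\begin{proposition}\label{prop:comparison}
There are $\kappa\in(0,1]$ and $C<\infty$ such that for all $\beta\ge2\pi$, $\omega\in\Omega_\beta$ and $j\ne k$
\[
\Gamma(\omega)\le\sC(\omega)\qquad\text{and}\qquad\Gamma^{jk}(\omega)\le C|\omega|^{\kappa-1}.
\]
\end{proposition}

The exact formulas of Section \ref{sec:gas} require a hard core and an exactly logarithmic interaction. We reach that situation by a correlation inequality. It is a version of Ginibre's duplication argument \cite{Ginibre}, which was applied to Coulomb gases by Fr\"ohlich and Park \cite{FP} and to lattice Gaussians by Regev and Stephens-Davidowitz \cite{RS}. We include a proof, since our form has to allow for a hard core.

A \emph{weight} on a finite-dimensional real vector space $\cH$ is an even function $w:\cH\to[0,\infty)$ with $w(0)>0$ and $\sum_\rho w(\rho)<\infty$. For two weights we write $w\succeq\tilde w$ if the kernel
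\[
\cK(u,u')=w\Big(\frac{u+u'}2\Big)\,\tilde w\Big(\frac{u-u'}2\Big)
\]
is positive semidefinite on $\cH\times\cH$. For a quadratic form $Q\ge0$, with bilinear form $Q(\cdot,\cdot)$, and for $f\in\cH$, put $Z_{w,Q}(f)=\sum_\rho w(\rho)e^{-Q(\rho+f)/2}$ and
\begin{equation}\label{eq:var}
\Var_{w,Q}(f)=-\frac{d^2}{ds^2}\frac{Z_{w,Q}(sf)}{Z_{w,Q}(0)}\Big|_{s=0}=Q(f)-\frac{\sum_\rho w(\rho)e^{-Q(\rho)/2}\,Q(\rho,f)^2}{Z_{w,Q}(0)}.
\end{equation}

\begin{lemma}\label{lem:ginibre}
If $w\succeq\tilde w$ and $0\le Q\le\tilde Q$, then $\Var_{w,Q}(f)\le\Var_{\tilde w,\tilde Q}(f)$.
\end{lemma}

\begin{proof}
Write $Z=Z_{w,Q}$ and $\tilde Z=Z_{\tilde w,\tilde Q}$. Both are even functions. The bounded kernel
\[
k(u,u')=e^{-\frac12Q(\frac{u+u'}2)-\frac12\tilde Q(\frac{u-u'}2)}=e^{-\frac18(Q+\tilde Q)(u)}\,e^{\frac14(\tilde Q-Q)(u,u')}\,e^{-\frac18(Q+\tilde Q)(u')}
\]
is positive semidefinite. Pass to the sum $u$ and the difference $u'$ of the two summation variables. This gives
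\[
Z(f)\tilde Z(0)-Z(0)\tilde Z(f)=\frac12\sum_{u,u'}\cK(u,u')\sum_{\alpha,\alpha'=\pm1}\alpha\alpha'\,k(u+\alpha f,u'+\alpha'f).
\]
The inner sum is a positive semidefinite kernel in $(u,u')$. By the Schur product theorem, the absolutely convergent double sum is nonnegative. Hence $Z(sf)/Z(0)\ge\tilde Z(sf)/\tilde Z(0)$ for all $s$. Both sides are even in $s$ and equal to one at $s=0$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:rules}
The relation $\succeq$ has the following properties.
\begin{enumerate}[(i)]
\item It is preserved by tensor products, by pushforward under a linear map, and by multiplying both weights by $e^{-Q}$ with $Q\ge0$.
\item If $w\succeq\tilde w$ and $\cH''\subset\cH'$ are subspaces, then $w1_{\cH'}\succeq\tilde w1_{\cH''}$.
\item Let $w\succeq w$ be a weight on $\R^M$ and $0\le4y_0w(0)\le\min_{e\in\cQ}w(e)$. Then $w\succeq1_{\{0\}}+y_01_\cQ$.
\end{enumerate}
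\end{lemma}

\begin{proof}
The operations in (i) respectively take tensor products of kernels, sum a kernel over the fibers of the map in both variables, and multiply it by $e^{-Q(u)/2}e^{-Q(u')/2}$. In (ii) the kernel is multiplied by $1_{\cH'}(u)1_{\cH''}(u-u')$, which is positive semidefinite.

For (iii) we may assume $y_0>0$. The $2\times2$ minors of the kernel for $w\succeq w$ give
\[
w(u-e)\,w(e)\le w(0)\sqrt{w(u)\,w(u-2e)}.
\]
The kernel to be examined has diagonal entries $w(u)$. Its only other entries are $y_0w(u-e)$, at the positions $(u,u-2e)$ with $e\in\cQ$. There are four of these in each row, and each is at most $\frac14\sqrt{w(u)w(u-2e)}$. So the kernel is positive semidefinite.
\end{proof}

Next we compare the Gaussian part with the lattice logarithm. Let $L=\lfloor\beta\rfloor\ge6$ and $\tau_x=x\beta/L$. The \emph{cells} $[\tau_x,\tau_{x+1})$ have length between $1$ and $2$. For a finite $\R^M$-valued measure $\rho$ on $\T_\beta$ with $\rho(\T_\beta)=0$, put $\Phi(\rho)=\int\Phi\cdot d\rho$ and
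\[
Q(\rho)=\EE[\Phi(\rho)^2]=\frac1\beta\sum_{\omega\in\Omega_\beta}\hat\rho(\omega)^*\,\sC(\omega)\,\hat\rho(\omega).
\]
Let $\bar\rho_x=\rho([\tau_x,\tau_{x+1}))$, and let $R_\rho(\tau)=\rho([\tau,\tau_{x+1}))$ for $\tau$ in cell $x$. We call $\rho$ \emph{balanced} if $\one\cdot\bar\rho_x=0$ for every $x$.

\begin{lemma}\label{lem:form}
There are $k_0,C_0>0$, independent of $\beta$, such that the form
\[
Q_*(q)=\sum_{x,x'}K(x-x')\,q_x\cdot q_{x'}+k_0\sum_x|q_x|^2
\]
is nonnegative on $\{q:\sum_xq_x=0\}$, and $Q(\rho)\le Q_*(\bar\rho)+\frac12C_0\|R_\rho\|_2^2$ for every balanced $\rho$.
\end{lemma}

\begin{proof}
Write $q=\bar\rho$, $R=R_\rho$ and $\hat q(n)=\sum_xq_xz_x^n$. For $\omega=2\pi n/\beta$ we have
\[
\hat\rho(\omega)=\hat q(n)+i\omega\hat R(\omega).
\]
Since $\one\cdot\hat q(n)=0$, the second term of \eqref{eq:cov} contributes at most $2ME_c\|R\|_2^2$ to $Q(\rho)$. In the first term we use $\varrho/g\le1$. For $0<|n|\le L/2$ we have $|\omega|\le\pi$ and
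\[
\frac{|\hat\rho(\omega)|^2}{|\omega|}\le\Big(\frac1{|\omega|}+1\Big)|\hat q(n)|^2+(1+|\omega|)\,|\hat R(\omega)|^2.
\]
For $|n|>L/2$ we have $\varrho(\omega)|\hat\rho(\omega)|^2/|\omega|\le C\big(\omega^{-2}|\hat q(n)|^2+|\hat R(\omega)|^2\big)$. Summing, and using Parseval's identity and the $L$-periodicity of $\hat q$, we obtain
\[
Q(\rho)\le\sum_{0<|n|\le L/2}\frac{|\hat q(n)|^2}{2|n|}+C\sum_x|q_x|^2+C\|R\|_2^2.
\]
By Lemma \ref{lem:log}, for any neutral $q$ the first sum differs from $\sum_{x,x'}K(x-x')q_x\cdot q_{x'}$ by at most $C\sum_x|q_x|^2$. Both claims follow for large $k_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:comparison}}]
\emph{Step 1: expansion into charges.} Place $N\ge2$ equally spaced points in each cell, with spacing $\eta=\beta/(LN)$. Let $\langle\cdot\rangle_N$ be the Gibbs expectation with $\int V$ replaced by its Riemann sum over this mesh. By dominated convergence it suffices to prove bounds that are uniform in $N$.

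Write $e^{\eta V(\phi)}=\sum_{m\in\Z^M}\sv(m)e^{im\cdot\phi}$, and extend $\sv$ by zero to $\R^M$. The exponential series shows that $\sv$ is a weight with
\begin{equation}\label{eq:vlower}
\sv(0)\ge1,\qquad\sv(\pm e_j)\ge\eta t_j/2,\qquad\sv(e_j-e_k)\ge\eta\lambda_{jk}/2.
\end{equation}
The function $V(\phi+\phi')+V(\phi-\phi')$ is a nonnegative combination of products $\cos(m\cdot\phi)\cos(m\cdot\phi')$. So $e^{\eta V(\phi+\phi')+\eta V(\phi-\phi')}$ is a positive semidefinite kernel. Its Fourier matrix is $\sv(\frac{u+u'}2)\sv(\frac{u-u'}2)$, and therefore $\sv\succeq\sv$.

Let $f$ be the measure with density $u\cos\omega\tau$ or $u\sin\omega\tau$, where $0\ne u\in\R^M$. Let $\cH$ be the span of $f$ and the measures on the mesh with $\rho(\T_\beta)=0$. Define $w(\rho)=\prod_\tau\sv(\rho(\{\tau\}))$ for measures on the mesh, and $w=0$ on the rest of $\cH$. By Lemma \ref{lem:rules}, $w\succeq w$. Integration over $\theta$ and $\xi$ gives $\langle e^{is\Phi(f)}\rangle_N=Z_{w,Q}(sf)/Z_{w,Q}(0)$, so that
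\[
\langle\Phi(f)^2\rangle_N=\Var_{w,Q}(f)\le Q(f).
\]
This proves $\Gamma(\omega)\le\sC(\omega)$. It also gives the second claim for $|\omega|\ge1$. From now on let $\omega=2\pi n/\beta\in(0,1]$. After relabeling the leads, we may assume $(j,k)=(1,2)$, and we take $u=e_1-e_2$.

\emph{Step 2: passage to the lattice.} Let $\cH'\subset\cH$ be the subspace of balanced measures. It contains $f$. Put $w'=w1_{\cH'}$, so that $w\succeq w'$ and $w'\succeq w'$. For $\rho\in\cH'$ supported on the mesh, define
\[
\tilde Q(\rho+sf)=Q_*(\bar\rho+s\bar f)+C_0\|R_\rho\|_2^2+C_0s^2\|R_f\|_2^2.
\]
By Lemma \ref{lem:form}, $Q\le\tilde Q$ on $\cH'$. Applying Lemma \ref{lem:ginibre} first on $\cH$ and then on $\cH'$, we get
\[
\Var_{w,Q}(f)\le\Var_{w',Q}(f)\le\Var_{w',\tilde Q}(f).
\]
The term $\|R_\rho\|_2^2$ is a sum over cells, so we can sum over $\rho$ cell by cell at fixed $\bar\rho$. For $q\in\R^M$ with $\one\cdot q=0$ let
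\[
w_{\rm c}(q)=\sum_\rho e^{-C_0\|R_\rho\|_2^2/2}\prod_\tau\sv(\rho(\{\tau\})),
\]
where $\rho$ runs over the measures on the $N$ points of one cell with total mass $q$. Set $w_{\rm c}(q)=0$ for all other $q$. On the space of neutral $q:\Z_L\to\R^M$ let $w''(q)=\prod_xw_{\rm c}(q_x)$. Then
\[
\Var_{w',\tilde Q}(f)=\Var_{w'',Q_*}(\bar f)+C_0\|R_f\|_2^2\le\Var_{w'',Q_*}(\bar f)+C\beta.
\]

\emph{Step 3: the hard core.} By Lemma \ref{lem:rules}(i) and (ii), $w_{\rm c}\succeq w_{\rm c}$. Clearly $w_{\rm c}(0)\le e^{2V(0)}$. For a lower bound on $w_{\rm c}(e_j-e_k)$, keep the configurations with one charge $e_j-e_k$, and those with two charges $e_j$ and $-e_k$ at different points. These have $\|R_\rho\|_2^2\le4$, so \eqref{eq:vlower} gives
\[
w_{\rm c}(e_j-e_k)\ge e^{-2C_0}\Big(\frac{\lambda_{jk}}2+\frac{t_jt_k}8\Big)>0.
\]
By Lemma \ref{lem:rules}(iii), $w_{\rm c}\succeq1_{\{0\}}+y_01_\cQ$ for some $y_0>0$ independent of $\beta$ and $N$. Let $\tilde w$ be the product of these hard-core weights over the cells, restricted to neutral $q$. Then $w''\succeq\tilde w$, and Lemma \ref{lem:ginibre} yields
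\begin{equation}\label{eq:chainvar}
\langle\Phi(f)^2\rangle_N\le\Var_{\tilde w,Q_*}(\bar f)+C\beta.
\end{equation}
Since $|e|^2=2$ for $e\in\cQ$, the weight $\tilde w(q)e^{-Q_*(q)/2}$ is exactly \eqref{eq:gas} with $y=y_0e^{-k_0}$.

\emph{Step 4: conclusion.} The cell masses of $(e_1-e_2)e^{i\omega\tau}d\tau$ are $(e_1-e_2)\alpha z_x^n$ with $|\alpha|\le2$. The vector $(z_x^n)_x$ is an eigenvector of the kernel of $Q_*$. By Lemma \ref{lem:log} its eigenvalue is
\[
\Lambda=\hat K(n)+k_0=\frac L{2n}\big(1+O(n/L)\big),
\]
and $\Lambda\ge0$. We add \eqref{eq:chainvar} for the cosine and the sine, use \eqref{eq:var}, and let $N\to\infty$. With Proposition \ref{prop:gas}, this gives
\begin{align*}
\beta\,\Gamma^{12}(\omega)&\le|\alpha|^2\big(2L\Lambda-\Lambda^2\,\EE|\hat\epsilon(n)|^2\big)+C\beta\\
&\le2|\alpha|^2L\Lambda\Big(1-\frac{2n\Lambda}L\big(1-C(n/L)^c\big)\Big)+C\beta\le C\beta\,(n/L)^{\kappa-1},
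\end{align*}
where $\kappa=\min(c,1)$. Since $n/L$ is comparable to $\omega$, the proof is complete.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

We write $(a,a')_*=\beta^{-1}\sum_{\omega\in\Omega_\beta}\hat a(\omega)^*\sC(\omega)^{-1}\hat a'(\omega)$ for the Cameron--Martin product of $\xi$. Let $\Pi=I-\one\one^{\mathsf T}/M$, so that $G^*=2g\Pi$. By \eqref{eq:cov},
\begin{equation}\label{eq:inverse}
\sC(\omega)^{-1}=\frac{g|\omega|}{\pi\varrho(\omega)}\,\Pi+c_0(\omega)(I-\Pi),\qquad0<c_0(\omega)\le\frac{\omega^2}{2ME_c}.
\end{equation}
In particular, $\frac{2\pi}{\omega}\sC(\omega)^{-1}=G^*+O(\omega)$ for $0<\omega\le1$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For $a=u\cos(\omega\,\cdot)$ the Cameron--Martin formula gives
\[
\cZ_\beta[sa]=\cZ_\beta[0]\,e^{-s^2(a,a)_*/2}\,\big\langle e^{s(a,\xi)_*}\big\rangle.
\]
Inserting this into \eqref{eq:kubo}, we find
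\begin{equation}\label{eq:G}
G_\beta(\omega)=\frac{2\pi}\omega\big(\sC(\omega)^{-1}-D(\omega)\big),\qquad D=\sC^{-1}\,\Gamma\,\sC^{-1}.
\end{equation}
By Proposition \ref{prop:comparison}, $0\le D\le\sC^{-1}$. Hence $0\le\tr((I-\Pi)D)\le c_0(\omega)$. Since $\tr(\Pi\Gamma)=M^{-1}\sum_{j<k}\Gamma^{jk}$, equations \eqref{eq:inverse} and \eqref{eq:G} yield, for $0<\omega\le1$,
\begin{equation}\label{eq:trD}
\frac{2\pi}\omega\tr D(\omega)=\frac{2g^2\omega}{\pi M\varrho(\omega)^2}\sum_{j<k}\Gamma^{jk}(\omega)+O(\omega).
\end{equation}
By Proposition \ref{prop:comparison}, the right side is $O(\omega^\kappa)$. As $\|D\|\le\tr D$, this proves the first claim. The second follows from
\[
\langle(\xi_j(\tau)-\xi_k(\tau))^2\rangle=\frac1\beta\sum_{\omega\in\Omega_\beta}\Gamma^{jk}(\omega)\le\frac C\beta\sum_{\omega\in\Omega_\beta}\min\big(|\omega|^{\kappa-1},\omega^{-2}\big)\le C.\qedhere
\]
\end{proof}

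For the lower bound we insert a pair of phase slips into the localized field. The exponent $\Delta$ below is the scaling dimension of a phase slip computed in \cite{YK,Beri,AE}.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem \ref{thm:main}, let $\Delta=G^*_{11}=2g(M-1)/M$. Then $\Gamma^{12}(2\pi/\beta)\ge c\beta^{3-2\Delta}$ for all large $\beta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\xi$ under $\langle\cdot\rangle$. Its density with respect to the Gaussian law is proportional to $\cW(\xi)=\int d\theta\,\exp\int V(\theta+\xi(\tau))d\tau$, and $\nu$ is invariant under $\xi\mapsto-\xi$. Put $Y=\xi_1-\xi_2$ and $\omega_1=2\pi/\beta$, and let $Y_I$ be the mean of $Y$ over an interval $I$. For $1\le|I|\le\beta$, Proposition \ref{prop:comparison} gives
\begin{equation}\label{eq:block}
\langle Y_I^2\rangle\le\frac C\beta\sum_{\omega\in\Omega_\beta}|\omega|^{\kappa-1}\min\big(1,(\omega|I|)^{-2}\big)\le C|I|^{-\kappa},\qquad\langle|\hat Y(\omega_1)|^2\rangle\le C\beta^{2-\kappa}.
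\end{equation}

Identify $\T_\beta$ with $[0,\beta)$, and let $r_0$ be a large power of two. Consider the pairs $(a,a')$ of multiples of $r_0$ with $a\in[0.24\beta,0.25\beta]$ and $a'\in[0.75\beta,0.76\beta]$. Let $\mathcal A_{aa'}$ be the event that $|\hat Y(\omega_1)|\le\beta/2$ and that $|Y_I|\le1$ for every dyadic interval $I$ with $r_0/2\le|I|\le\beta/100$ which lies within distance $4|I|$ of $a$ or $a'$. There are boundedly many such intervals of each length. By \eqref{eq:block}, $\nu(\mathcal A_{aa'})\ge1/2$ if $r_0$ and $\beta$ are large.

Fix an even real Schwartz function $\varphi$ whose Fourier transform is supported in $[-1,1]$, has modulus at most one, and equals one at the origin. Let $\chi_{aa'}$ be the periodization of $1_{[a,a']}*\varphi$. Then $\|\chi_{aa'}-1_{[a,a']}\|_1\le C$. Let $h_{aa'}$ be $2\pi\chi_{aa'}e_1$ minus its mean. Since $V$ is Lipschitz and $2\pi$-periodic in $\phi_1$, and $\cW$ is unchanged by adding constants,
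\[
\cW(\xi+h_{aa'})\ge e^{-C}\,\cW(\xi).
\]
With $\psi=2\pi(a'-a)/\beta\in[\pi,1.04\pi]$, equation \eqref{eq:inverse} gives
\[
\tfrac12(h_{aa'},h_{aa'})_*\le2\Delta\sum_{1\le n\le\beta/2\pi}\frac{1-\cos n\psi}n+C\le2\Delta\ln\beta+C.
\]
The event $\mathcal A_{aa'}$ is symmetric, so the Cameron--Martin formula implies
\begin{equation}\label{eq:shift}
\nu(\mathcal A_{aa'}+h_{aa'})\ge c\beta^{-2\Delta}\int_{\mathcal A_{aa'}}\cosh\big((h_{aa'},\xi)_*\big)\,d\nu\ge c\beta^{-2\Delta}.
\end{equation}

We claim that the sets $\mathcal A_{aa'}+h_{aa'}$ are disjoint. Suppose that $\xi+h_{aa'}=\tilde\xi+h_{\tilde a\tilde a'}$ with $\xi\in\mathcal A_{aa'}$, $\tilde\xi\in\mathcal A_{\tilde a\tilde a'}$ and $a<\tilde a$. Let $r$ be the power of two with $2r\le\tilde a-a<4r$. Then $r_0/2\le r\le\beta/100$, and $[a,\tilde a]$ contains a dyadic interval $I$ of length $r$. Both events constrain $I$, so $|\tilde Y_I-Y_I|\le2$. On the other hand, the means of $\chi_{aa'}$ and $\chi_{\tilde a\tilde a'}$ differ by at most $0.02$. Hence $\tilde Y_I-Y_I\ge2\pi(0.98-C/r_0)$, which exceeds $2$ for large $r_0$. This is a contradiction, and the case $a'\ne\tilde a'$ is treated in the same way.

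On $\mathcal A_{aa'}+h_{aa'}$ we have, for large $\beta$,
\[
|\hat Y(\omega_1)|\ge2\beta\,|\hat\varphi(\omega_1)|\sin(\psi/2)-\beta/2\ge\beta.
\]
With $r_0$ now fixed, there are at least $c\beta^2$ pairs. Summing \eqref{eq:shift} over them gives
\[
\beta\,\Gamma^{12}(\omega_1)=\langle|\hat Y(\omega_1)|^2\rangle\ge c\beta^{4-2\Delta}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nfl}}]
For $M=3$ and $g=1$ we have $\Delta=4/3$. By \eqref{eq:inverse}, \eqref{eq:G}, \eqref{eq:trD} and Lemma \ref{lem:lower},
\[
\tr\big(G^*-G_{1/T}(2\pi T)\big)\ge cT\,\Gamma^{12}(2\pi T)-CT\ge cT^{2/3}-CT.
\]
This proves the claim for small $T$.
\end{proof}

\appendix
\section{The Lattice Logarithm}

We record the elementary estimate on the kernel $K$ of Section \ref{sec:ising} which was used in Section \ref{sec:comparison}.

\begin{lemma}\label{lem:log}
Let $\hat K(n)=\sum_{x\in\Z_L}K(x)z_x^n$. There is an absolute constant $C$ such that
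\[
\Big|\hat K(n)-\frac L{2|n|}\Big|\le C\qquad\text{for all }L\ge6\text{ and }0<|n|\le L/2.
\]
\end{lemma}

\begin{proof}
Let $r=e^{-1/L}$ and
\[
K_r(x)=-\ln|1-rz_x|=\sum_{m\ne0}\frac{r^{|m|}}{2|m|}z_x^m.
\]
We have $|1-rz_x|^2=4r\sin^2(\pi/L)\,(d(x)^2+\varsigma^2)$, where $\varsigma=\sinh(\frac1{2L})/\sin(\frac\pi L)$ is bounded above and below by positive absolute constants. Up to an additive constant, $K(x)-K_r(x)$ therefore equals $\frac12\ln(1+\varsigma^2/d(x)^2)$ for $x\ne0$, and $\ln\varsigma$ for $x=0$. This function has bounded $\ell^1$-norm, and the constant does not affect the modes $n\ne0$. Hence $|\hat K(n)-\hat K_r(n)|\le C$. Finally,
\[
\hat K_r(n)=L\sum_{m\equiv n\ (\mathrm{mod}\ L)}\frac{e^{-|m|/L}}{2|m|}.
\]
The term $m=n$ equals $L/(2|n|)+O(1)$. All other terms have $|m|\ge L/2$, and their sum is bounded.
\end{proof}

\end{document}
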